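\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calR}{\mathcal{R}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\osc}{osc}
\newcommand{\kMedian}{\textsc{$k$-Median}\xspace}

\title{Optimal Coresets for Clustering in Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, the size of $\eps$-coresets for \kMedian
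in edge-weighted graphs of any fixed treewidth $t$. For $t\ge2$ it is
\[
  \Theta\Big(\frac{k}{\eps}\,\big(\log\log\min\{k,1/\eps\}\big)^{3/2}\Big),
\]
and for trees it is $\Theta(k/\eps)$. The previous bounds were
$\tilde O(kt/\eps^2)$ and $\Omega(kt/\eps)$. The constant in our upper bound is
$2^{O(t\log t)}$, and we show that this dependence on $t$ is necessary. We also
settle the case of large treewidth. A coreset of size $O(kt/\eps^2)$, with no
logarithmic factors, can be computed in near-linear time, and this size is
optimal whenever $t\ge\eps^{-\Omega(1)}$. Our main technical contribution is a
discrepancy bound for distances that pass through a small separator.
\end{abstract}

\section{Introduction}

We study how far a data set in a graph of small treewidth can be compressed
without changing its clustering cost. The question was posed by Baker,
Braverman, Huang, Jiang, Krauthgamer and Wu~\cite{BBH20}, and a factor of more
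than $1/\eps$ has separated the known upper and lower bounds since.

\paragraph{Coresets for \kMedian}
Let $G=(V,E)$ be a connected graph with positive edge lengths and shortest-path
metric $d$. A data set is a weight function $w:V\to\R_{\ge0}$ with support $X$.
It is \emph{unweighted} if $w\equiv1$ on $X$. A center set is a set
$C\subseteq V$ with $1\le|C|\le k$, and its cost is
\[
  \cost(w,C):=\sum_{x\in X}w(x)\,d(x,C).
\]
An \emph{$\eps$-coreset} is a data set $w'$ with
$\cost(w',C)\in(1\pm\eps)\cost(w,C)$ for all center sets $C$. Its size is the
size of its support. Let $S(k,t,\eps)$ be the least $s$ such that every data set
in every graph of treewidth at most $t$ has an $\eps$-coreset of size at most $s$.

\paragraph{Graphs of Bounded Treewidth}
The main theorem of~\cite{BBH20} gives coresets of size $\tilde O(k^3t/\eps^2)$,
and its authors note that $k^3$ can be lowered to $k^2$. They also prove a lower
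bound of $\Omega(kt/\eps)$. Cohen-Addad, Saulpic and Schwiegelshohn~\cite{CSS21}
improved the upper bound to $k(t+\log k)\eps^{-2}\operatorname{polylog}(1/\eps)$,
and a bound of $\tilde O(kt/\eps^2)$ also follows from the VC-dimension analysis
of~\cite{CDR25}. To our knowledge these are the best published bounds.

\subsection{Our Results}

Logarithms are in base $2$, and
$\Lambda(\kappa):=(\log\log\max\{\kappa,4\})^{3/2}$. Our upper bounds allow
weighted data and use only data points in the coreset. Our lower bounds use
unweighted data and allow any vertex in the coreset.

\begin{theorem}[Optimal Coresets for Fixed Treewidth; see Section~\ref{sec:upper}]
\label{thm:main}
For all integers $k,t\ge1$ and all $0<\eps<1$,
\[
  S(k,t,\eps)\le (t+1)^{O(t)}\cdot\frac k\eps\cdot\Lambda(\min\{k,1/\eps\}).
\]
For fixed $t$, such a coreset can be computed in randomized polynomial time.
\end{theorem}

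Thus for fixed $t$ the size is $O(1/\eps)$ when $k$ is constant, and $O(k)$ when
$\eps$ is constant. One might expect $O(k/\eps)$ in general. This is true for
trees (Remark~\ref{rem:trees}), but the extra factor is needed in full from
treewidth $2$ on.

\begin{theorem}[Matching Lower Bound; see Section~\ref{sec:lb2}]
\label{thm:lb}
For all $k\ge1$ and $0<\eps<1/3$,
$S(k,2,\eps)=\Omega\big(\frac k\eps\cdot\Lambda(\min\{k,1/\eps\})\big)$.
\end{theorem}

For large $t$ we keep the near-linear running time of~\cite{BBH20} and remove
every logarithmic factor from the bounds of~\cite{CSS21,CDR25}.

\begin{theorem}[Fast Coresets; see Section~\ref{sec:fast}]
\label{thm:fast}
For all $k,t\ge1$ and $0<\eps<1$, $S(k,t,\eps)=O(kt/\eps^2)$. Given an
$O(1)$-approximate solution, an $\eps$-coreset of size
$O((kt+\log\frac1\delta)/\eps^2)$ can be computed in time $\tilde O(|E|)$ with
probability $1-\delta$.
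\end{theorem}

For unweighted data, Thorup's algorithm~\cite{Tho05} finds the approximate
solution in time $\tilde O(|E|)$ with probability $1-o(1)$. Our last result
shows that both upper bounds have the right dependence on $t$.

\begin{theorem}[Dependence on the Treewidth; see Section~\ref{sec:lbt}]
\label{thm:lbt}
There is a constant $B$ such that the following holds for all $k\ge1$ and $t\ge2$.
\begin{enumerate}
\item[(a)] If $\eps\le2^{-Bt^2}$, then $S(k,t,\eps)\ge t^{t/2}2^{-Bt}\cdot k/\eps$.
\item[(b)] If $D\ge1$ is an integer, $\eps\le2^{-12D}$ and $t\ge D\eps^{-2/D}$,
then $S(k,t,\eps)\ge2^{-BD}\cdot kt/\eps^2$.
\end{enumerate}
\end{theorem}

Fix $\gamma>0$ and take $D=\lceil4/\gamma\rceil$. Then
$S(k,t,\eps)=\Theta(kt/\eps^2)$ for all small $\eps$ and all
$t\ge\eps^{-\gamma}$. We do not determine $S$ up to a constant factor when $t$
is unbounded but $t=\eps^{-o(1)}$. In that range our bounds give
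$S=k\eps^{-1-o(1)}$ if $t\log t=o(\log\frac1\eps)$, and $S=kt\eps^{-2+o(1)}$ if
$t=\omega(\log\frac1\eps)$. For the latter, take $D$ to be a small multiple of
$\log\frac1\eps$.

\subsection{Technical Contributions}

We prove Theorem~\ref{thm:main} by repeatedly discarding a constant fraction of
the points, chosen by a partial coloring of low discrepancy. As observed
in~\cite{BBH20}, behind a separator of size $m$ the distance to the centers is a
\emph{min-linear} function $\min_{i\le m}(y_i(x)+u_i)$, in which only $u$ depends
on the centers. Its level sets are orthants, so a direct use of discrepancy
bounds for boxes loses a factor $(\log n)^{\Theta(m)}$ on $n$ points. A
recursion over the tree decomposition loses more logarithms.

We avoid the first loss by revealing $y$ and $u$ one bit at a time. The $j$-th
bit contributes $2^{-j}$ times an orthant in a grid of side $O(2^j)$, and these
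contributions have a bounded sum. Moreover, in a large part of the graph we can
afford to cancel the leading bits exactly. The discrepancy of a part then
\emph{decreases} with its size, which removes the second loss.

This works as stated when the points are at about the same distance from a fixed
vertex. If their distances span $L$ powers of two, the decrease begins only at
parts of size $L^{O(m)}$, and the $O(m\log L)$ levels of the recursion below that
size cost $(\log L)^{3/2}$. Finally, we show that only
$L=\log\min\{k,1/\eps\}$ powers of two need to be treated together.

The lower bound shows that this last cost is real. A center that lies far from
the data can turn a path into a one-way street. The points that it serves then
form a quadrant, with position on the path as one coordinate and distance scale
as the other. So the exponent $3/2$ is that of Tusn\'ady's problem on the
discrepancy of rectangles in the plane.

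\subsection{Related Work}

Coresets of size independent of $|X|$ exist in all excluded-minor
graphs~\cite{BJKW21}. For bounds that are tight up to logarithmic factors in
general, doubling and Euclidean metrics, see~\cite{CLSS22,HHLX26}. Repeated
halving is a classical way to build approximations of set systems, and dyadic
decomposition is the classical tool for boxes~\cite{Mat99}. Halving was applied
to coresets in~\cite{KL19}, and to Euclidean \textsc{$1$-Median}
in~\cite{HHHW23}. The latter paper also uses points with geometrically growing
distances and shrinking weights in a lower bound, as we do. Distance scales are
grouped into layers in~\cite{CDR25}, and the idea of subtracting the cost of a
nearby reference point goes back at least to~\cite{FL11}.

For Tusn\'ady's problem in the plane, the upper bound $O(\log^{3/2}n)$ is due to
Nikolov~\cite{Nik17} and the matching lower bound to Wei~\cite{Wei26}. We need
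the lower bound for real vectors in place of colorings, and we include a proof of
that version (Lemma~\ref{lem:rect}).

\section{Preliminaries}

\begin{definition}[Tree Decomposition and Treewidth]
A tree decomposition of $G$ is a tree $\calT$ whose nodes carry subsets of $V$,
called bags. The bags containing any given vertex must form a nonempty subtree,
and the two ends of any edge must share a bag. The treewidth of $G$ is at most
$t$ if some tree decomposition has all bags of size at most $t+1$.
\end{definition}

We put $m:=3t+4$. The letter $K$ denotes a quantity of the form $m^{O(m)}$ that
may change from one occurrence to the next. All constants in $O(\cdot)$ and
$\Omega(\cdot)$ are absolute from now on.

\paragraph{Pieces and Portals}
By duplicating bags, we assume that $\calT$ has at least two nodes and maximum
degree at most $3$, and that every vertex has its own \emph{home} node, whose bag
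contains it. A \emph{piece} is a subtree $\Pi$ of $\calT$ with at most three
edges leaving it. The ends of these edges in $\Pi$ are its \emph{exits}, and the
vertices in the bags of the exits are its \emph{portals}. We denote the set of
portals by $\partial\Pi$, so $|\partial\Pi|<m$. We write $v\in\Pi$ if the home of
$v$ lies in $\Pi$. The nodes whose bags meet a given path of $G$ form a subtree,
which gives the following.

\begin{fact}\label{fact:cut}
If $x\in\Pi$ and $z\notin\Pi$, then every path from $x$ to $z$ meets
$\partial\Pi$. If $\Pi$ is a single node and $x\in\Pi$, then $x\in\partial\Pi$.
\end{fact}

\begin{lemma}[Splitting]\label{lem:split}
Let $U$ be a nonempty set of nodes of a piece $\Pi$ that includes its exits. Then
$\Pi$ can be partitioned into at most $8|U|$ pieces, with each node of $U$
forming a piece by itself.
\end{lemma}
\begin{proof}
Add to $U$ the nodes that have degree $3$ in the minimal subtree containing $U$.
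The resulting set $U'$ has at most $2|U|$ nodes. There are at most $3|U'|$
components of $\Pi-U'$, and at most two edges leave each of them. Take these
components and the single nodes of $U'$.
\end{proof}

\paragraph{Partial Colorings}
A \emph{test} is a pair $(v,\tau)$ with $v\in\R^n$ and a threshold $\tau\ge0$. A
vector $\chi$ \emph{passes} it if $|\langle\chi,v\rangle|\le\tau$. The
\emph{price} of the test is $\exp(-\tau^2/(16\|v\|_2^2))$, or $0$ if $v=0$. The
price is at most $1$, and at most $16\|v\|_2^2/\tau^2$.

\begin{lemma}[Lovett and Meka~\cite{LM15}]\label{lem:LM}
Given tests of total price at most $n/16$ and $0<\delta<0.1$, there is
$\chi\in[-1,1]^n$ that passes all of them and has $|\chi_x|\ge1-\delta$ for at
least $n/2$ coordinates. It can be found in randomized time polynomial in $n$,
$1/\delta$ and the number of tests.
\end{lemma}

We say that a property can be \emph{enforced at price $p$} if there are tests of
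total price at most $p$ such that every $\chi\in[-1,1]^n$ passing them has the
property. Here is a standard example.

\begin{lemma}[Intervals]\label{lem:prefix}
Let $R$ be an ordered set, $g\in[-1,1]^R$ and $b\ge1$. At price $O(|R|/b)$ one can
enforce $|\sum_{x\in I}\chi_xg_x|=O(\sqrt b)$ for all intervals $I$ of $R$.
\end{lemma}
\begin{proof}
We may assume that $b$ is a power of two. For $0\le i\le\log b$, cut $R$ into
consecutive blocks of length $b2^{-i}$, discarding an incomplete last block. Test
the restriction of $g$ to each block, with threshold $0$ if $i=0$ and
$\sqrt b\,2^{-i/4}$ otherwise. The price is at most
$\frac{|R|}b(1+\sum_i2^i\exp(-2^{i/2}/16))$. Every prefix is a disjoint union of
blocks of length $b$ and at most one block of each smaller length.
\end{proof}

\section{Coresets for \kMedian in Graphs of Fixed Treewidth}\label{sec:upper}

Theorem~\ref{thm:main} follows by iterating one reduction step.

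\begin{lemma}[Reduction Lemma]\label{lem:reduce}
Let $w$ have support $X$ of size $n\ge10^4km$. Then there is a data set $w'$,
supported on at most $7n/8$ points of $X$, that is an $\eps'$-coreset of $w$ for
$\eps'=K\frac kn\Lambda(\min\{k,n/k\})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa=\min\{k,1/\eps\}$. Apply Lemma~\ref{lem:reduce} as long as the current
size $n$ satisfies $\xi:=\eps n/k\ge K'\Lambda(\kappa)$, where $K'\ge10^4m$. We
have $\min\{k,n/k\}\le\kappa\xi$ and
$\Lambda(\kappa\xi)=O(\Lambda(\kappa)+\sqrt\xi)$. So the error of a step is at
most $K\eps(\Lambda(\kappa)/\xi+\xi^{-1/2})$. Since $\xi$ decreases
geometrically, the errors sum to $O(K\eps/\sqrt{K'})$. This is at most $\eps/2$
for a suitable $K'=m^{O(m)}$, and then the final data set is an $\eps$-coreset.

For fixed $t$, a tree decomposition can be found in linear time~\cite{Bod96}.
Each step below needs one $O(1)$-approximate solution~\cite{AGK04} and one call to
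Lemma~\ref{lem:LM} with polynomially many explicit tests.
\end{proof}

\subsection{Proof of the Reduction Lemma}

Fix a vertex $a$, called the \emph{anchor}, and write
\[
  r(x):=d(x,a),\qquad y_z(x):=d(x,z)-d(a,z),\qquad
  \chi_W(h):=\sum_{x\in W}\chi_xw(x)h(x).
\]
Note that $|y_z|\le r=y_a$. An \emph{anchored function} is a function
$h=\min_{z\in Z}(y_z+u_z)$ on $V$, where the set $Z$ of \emph{sources} contains
$a$, all $u_z\ge0$, and $u_a=0$. It is $1$-Lipschitz and vanishes at $a$, so
$|h|\le r$. The next lemma is proved in Section~\ref{sec:window}.

\begin{lemma}[Window Lemma]\label{lem:window}
Let $L\ge2$ be an integer, $\lambda=\log L$, and $\theta$ an integer power of
two. Suppose that $\theta<r(x)\le2^L\theta$ and $w(x)r(x)\le\mu$ for all
$x\in W$. At price $|W|/100$ one can enforce the following. If $h,h'$ are
anchored functions whose sources lie in a set $Z$, and $|h-h'|\le2^{1-Li}r$ on
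$W$ for an integer $i\ge0$, then
\[
  |\chi_W(h-h')|\le K\lambda^{3/2}\mu\,|Z|\,2^{-i/(8m)}.
\]
\end{lemma}

The condition on $|h-h'|$ always holds for $i=0$.

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Let $A$ be an $O(1)$-approximate center set, and scale $w$ so that
$\cost(w,A)=n/8$. Put $L=\max\{2,\lceil\log\min\{k,n/k\}\rceil\}$,
$\lambda=\log L$, and $\theta_j=2^{Lj}$ for $j\in\mathbb Z$.

\paragraph{Parts and Free Points}
Split $\calT$ into at most $8k$ pieces by Lemma~\ref{lem:split}, with $U$ the
homes of $A$. By Fact~\ref{fact:cut}, $d(x,\partial\Pi)\le d(x,A)$ whenever
$x\in\Pi$. Group the points of $X$ by their piece and by their nearest portal of
that piece. This gives $q\le8km$ nonempty \emph{parts}. The anchor $a_P$ of a part
$P$ is the portal that defines it, and on $P$ the symbols $r$ and $y_z$ refer to
this anchor. Put $\rho_P=n/(8q\,w(P))$. Then
\[
  \sum_P\sum_{x\in P}w(x)\,(r(x)+\rho_P)\le n/4 .
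\]
Call $x\in P$ \emph{free} if $r(x)>0$ and $w(x)(r(x)+\rho_P)\le1$. The number of
free points is $n'\ge n-n/4-q\ge n/2$. We color only the free points, and set
$\chi_x=0$ for the others.

\paragraph{The Coloring}
Let $P$ be a part in a piece $\Pi$, and let $P'$ be its set of free points. Its
\emph{windows} are the sets $W_j=\{x\in P':\theta_j<r(x)\le\theta_{j+1}\}$. We
enforce three properties:
\begin{enumerate}
\item[(i)] $\sum_{x\in P'}\chi_xw(x)=0$;
\item[(ii)] Lemma~\ref{lem:window} for each $W_j$, with
$\mu_j=\min\{1,\theta_{j+1}/\rho_P\}$;
\item[(iii)] Lemma~\ref{lem:prefix} for $P'$ ordered by $r$ and for each vector
$w\cdot\min_{z\in I}y_z$, $\emptyset\ne I\subseteq\partial\Pi$. Here $b=O(2^m)$ is
chosen so that the combined price is at most $|P'|/100$.
\end{enumerate}
The price over all parts is at most $q+n'/50\le n'/16$. Apply Lemma~\ref{lem:LM}
with $\delta=1/n$. After replacing $\chi$ by $-\chi$ if necessary, at least $n/8$
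points have $1+\chi_x\le1/n$. Set $w'(x)=0$ for these points and
$w'(x)=(1+\chi_x)w(x)$ for the rest.

Fix a center set $C$ and let $\Gamma=\cost(w,C)$, so that $\Gamma=\Omega(n)$.
Rounding the small weights to zero changes the cost by at most $\Gamma/n$. Since
$\lambda^{3/2}=O(\Lambda(\min\{k,n/k\}))$, it remains to prove
\begin{equation}\label{eq:goal}
  \sum_P|\chi_P(d(\cdot,C))|\le K\lambda^{3/2}k\,\Gamma/n .
\end{equation}

\paragraph{Passing to Anchored Functions}
Fix $P$ and $\Pi$, and write $a=a_P$. Let $Z$ consist of $\partial\Pi$ and the
centers of $C$ in $\Pi$. A piece has fewer than $m$ parts, so
$\sum_P|Z|=O(km^2)$. Let $h$ be the anchored function with sources $Z$ and
$u_z=d(a,z)+d(z,C)-d(a,C)$. By Fact~\ref{fact:cut}, $h=d(\cdot,C)-d(a,C)$ on $P$.
Hence (i) gives $\chi_P(d(\cdot,C))=\sum_j\chi_{W_j}(h)$.

On $W_j$ only the sources in $Z_j:=\{z\in Z:u_z\le2\theta_{j+1}\}$ matter, because
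the others satisfy $y_z+u_z>y_a$ there. Put
$g_j=\min_{z\in Z_j\cap\partial\Pi}y_z$. The sets $Z_j\cap\partial\Pi$ grow with
$j$, so they take fewer than $m$ values, each on an interval of indices $j$.
Thus (iii) gives $|\sum_j\chi_{W_j}(g_j)|\le K$, which is $Kk$ over all parts.

It remains to bound the terms $|\chi_{W_j}(h-g_j)|$. Call $W_j$ \emph{inner} if
$\theta_{j+2}\le d(a,C)$, and \emph{outer} otherwise.

\paragraph{Inner Windows}
By the triangle inequality, $\sum_Pw(P)\,d(a_P,C)\le n/8+\Gamma=O(\Gamma)$.
Suppose first that $2^L\ge n/k$. On an inner window
$|h-g_j|\le2r\le2^{1-L}d(a,C)$, so all inner windows together contribute
$O(k\Gamma/n)$. Otherwise $2^L\ge k$, and in each part
\[
  \sum_{j\text{ inner}}\mu_j\le\frac{2\cdot2^{-L}d(a,C)}{\rho_P}
  =\frac{16q\,w(P)\,d(a,C)}{2^Ln}=O(m\Gamma/n).
\]
By (ii) with $i=0$, the inner windows of $P$ then contribute at most
$K\lambda^{3/2}|Z|\Gamma/n$. In both cases the total is within~\eqref{eq:goal}.

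\paragraph{Outer Windows}
Give each source a \emph{size}: $\sigma_z=u_z$ if $z\in\partial\Pi$, and
$\sigma_z=2d(a,z)$ otherwise. In the second case $z\in C$, so
$\sigma_z=2u_z+2d(a,C)$. Fix an outer window $W_j$. Every $z\in Z_j$ has
$\sigma_z\le4\theta_{j+1}+2\theta_{j+2}\le\theta_{j+3}$.

To \emph{erase} a source $z$ means to set $u_z=0$ if $z\in\partial\Pi$, and to
delete $z$ otherwise. For an integer $e\le j+3$, obtain $h_e$ from
$\min_{z\in Z_j}(y_z+u_z)$ by erasing all sources of size at most $\theta_e$.
Then $h_{j+3}=g_j$, and $h_e=h$ on $W_j$ for all sufficiently negative $e$.
Erasing lowers the term of a portal by at most $\theta_e$. The term of a deleted
source is at least $y_z\ge y_a-2d(a,z)\ge y_a-\theta_e$. Hence
$|h_e-h|\le\theta_e$ on $W_j$, and so
\[
  |h_e-h_{e-1}|\le2\theta_e\le2^{1-L(j-e)}r\qquad\text{on }W_j .
\]
Let $n_{j,e}$ be the number of $z\in Z_j$ with $\sigma_z>\theta_{e-1}$. If
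$n_{j,e}=0$, then $h_e=h_{e-1}$. Otherwise the two functions together have at most
$m+n_{j,e}\le2m\,n_{j,e}$ sources. By (ii) with $i=\max\{0,j-e\}$,
\[
  \sum_{j\text{ outer}}|\chi_{W_j}(h-g_j)|
  \le K\lambda^{3/2}\sum_{j\text{ outer}}\ \sum_{e\le j+3}n_{j,e}\,2^{-(j-e)/(8m)} .
\]
A source with $\theta_{f-1}<\sigma_z\le\theta_f$ is counted only if
$e\le f\le j+3$, and the sum of $2^{-(j-e)/(8m)}$ over these pairs $(j,e)$ is
$O(m^2)$. So the outer windows of $P$ contribute at most $K\lambda^{3/2}|Z|$. This
is $K\lambda^{3/2}k$ over all parts, and~\eqref{eq:goal} follows.
\end{proof}

\begin{remark}[Trees]\label{rem:trees}
For $t=1$, Lemma~\ref{lem:reduce} holds with $\eps'=O(k/n)$, so
$S(k,1,\eps)=O(k/\eps)$. This matches the lower bound of~\cite{BBH20} for stars.
To see it, give $G$ maximum degree $3$ using edges of length zero, and apply
Lemma~\ref{lem:split} to $G$ itself, with the exits as portals. Let $U$ consist of
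$A$ and at most $n/B$ vertices whose removal leaves at most $B$ data points in
each component, where $B$ is a large constant. Define the $q\le24(k+n/B)$ parts
and the free points as above. At price $4q$, preserve in each part the total
weight and the weighted sum of distances to each portal. The Voronoi cells of $C$
are subtrees, so all but $2k$ pieces lie in one cell and avoid its center. On such
a piece $d(\cdot,C)$ is a constant plus the distance to one portal, and there is no
error. Every other piece has error at most $\sum_x|\chi_x|w(x)r(x)\le B$.
\end{remark}

\subsection{Proof of the Window Lemma}\label{sec:window}

We use the following bound, proved in Section~\ref{sec:minlinear}. Note that it
tends to zero as $N$ grows.

\begin{lemma}[Discrepancy of Min-Linear Functions]\label{lem:minlinear}
Let $L$ and $\theta$ be as in Lemma~\ref{lem:window}, let $b\ge1$, and let
$|R|\le N$. Suppose that each $x\in R$ has $r(x)\in(\theta,2^L\theta]$, a weight
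with $0\le w(x)r(x)\le1$, and a vector $y(x)\in[-r(x),r(x)]^m$. At price $N/b$ one
can enforce, for all $u\in[0,\infty)^m$ with $u_1=0$,
\[
  \Big|\sum_{x\in R}\chi_xw(x)\min_i\,(y_i(x)+u_i)\Big|
  \le K\sqrt b\cdot\min\big\{1,\ L^2(b/N)^{1/(2m)}\big\}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
By scaling $w$ we assume $\mu=1$. The case $|W|\le1$ is trivial. Otherwise start
from $\calT$, and recursively split every piece that contains at least two points
of $W$. Use Lemma~\ref{lem:split}, with $U$ consisting of the exits and of a node
whose removal leaves at most half of these points in each component. A split
piece has at most $32$ children, each with at most half of its points. Its
\emph{level} is the integer $\ell\ge1$ such that its number of points lies in
$(2^{\ell-1},2^\ell]$. Pieces of the same level are disjoint, so level $\ell$ has at
most $2|W|/2^\ell$ pieces.

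Let $\Pi$ be a child of a piece of level $\ell$, containing at least one point of
$W$. Put $\partial^+\Pi=\{a,x\}$ if $x$ is its only such point, and
$\partial^+\Pi=\{a\}\cup\partial\Pi$ otherwise. Apply Lemma~\ref{lem:minlinear} to
the points of $W$ in $\Pi$. The coordinates are $y_p$ for $p\in\partial^+\Pi$, with
$y_a$ first and repeated as needed. The parameters are
\[
  N=2^\ell,\qquad b=b_\ell:=6400\,(\lambda+\ell)^2/\lambda .
\]
The total price is at most $64|W|\sum_{\ell\ge1}1/b_\ell\le|W|/100$. Since
$b_\ell=O(L\ell^2)$, the bound $\beta_\ell$ given by the lemma satisfies
\begin{equation}\label{eq:beta}
  \beta_\ell\le K(\lambda+\ell)/\sqrt\lambda
  \qquad\text{and}\qquad
  \beta_\ell\le KL^3\,2^{-\ell/(3m)} .
\end{equation}

Now let $h,h',Z,i$ be given. Call a split piece \emph{active} if it contains a
vertex of $Z$. The root is active, and each level has at most $|Z|$ active pieces.
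The non-active children of active pieces partition $W$. For a point $x\in W$ in
such a child $\Pi$,
\[
  h(x)=\min_{p\in\partial^+\Pi}\big(d(x,p)+h(p)\big)
      =\min_{p\in\partial^+\Pi}\big(y_p(x)+[r(p)+h(p)]\big).
\]
In the first equality, ``$\le$'' holds because $h$ is $1$-Lipschitz. For
``$\ge$'', either $x\in\partial^+\Pi$, or $\Pi$ contains no source and
Fact~\ref{fact:cut} applies. The bracket is nonnegative and vanishes for $p=a$. So
Lemma~\ref{lem:minlinear} applies to $h$, and likewise to $h'$. Combining it with
the pointwise bound on $h-h'$, we get
\[
  |\chi_W(h-h')|\le|Z|\sum_{\ell\ge1}\min\{64\beta_\ell,\ 2^{\ell+1-Li}\}.
\]
If $i=0$, use the first bound of~\eqref{eq:beta} for $\ell\le9m\lambda$ and the
second for larger $\ell$. The sum is at most $K\lambda^{3/2}$. If $i\ge1$, use
$2^{\ell+1-Li}$ for $\ell\le Li/2$ and the second bound of~\eqref{eq:beta} for
larger $\ell$. The sum is at most $KL^32^{-Li/(6m)}$, and this is at most
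$K2^{-i/(8m)}$ because $L^32^{-L/(24m)}=O(m^3)$.
\end{proof}

\subsection{Discrepancy of Min-Linear Functions}\label{sec:minlinear}

We first treat a single distance scale.

\begin{lemma}[Rounding]\label{lem:round}
Let $b\ge1$, and let each $x\in R$ have $y(x)\in[-\frac12,\frac12]^m$ and
$\omega_x\in[0,1]$. For $u\in[0,1]^m$ put
$F(u)=\sum_x\chi_x\omega_x\min_i(y_i(x)+u_i)$. Let $F^j(u)$ be the same sum with all
$y_i(x)$ and $u_i$ rounded down to multiples of $2^{-j}$. At price $|R|/b$ one can
enforce $|F(u)-F^j(u)|\le K\sqrt b\,2^{-j/2}$ for all $u$ and all $j\ge0$.
\end{lemma}
\begin{proof}
Since $F^j\to F$, it suffices to enforce
$|F^j-F^{j-1}|\le K\sqrt b\,2^{-j/2}$ for $j\ge1$. The difference is at most
$2|R|2^{-j}$, so no tests are needed once $2^{j/2}\ge|R|$.

For smaller $j$, pass from $F^{j-1}$ to $F^j$ in $2m$ steps, in a fixed order. Each
step refines the rounding of one $u_i$, or of one $y_i$ for all $x$. Let
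$\tilde y,\tilde u$ be the values before a step. The step either does nothing or
raises the $i$-th term by $2^{-j}$ for the points of a set $R'\subseteq R$. Neither
$R'$ nor $\tilde y$ depends on $u$. All terms are multiples of $2^{-j}$. So for
$x\in R'$ the minimum rises by $2^{-j}$ if
\begin{equation}\label{eq:orthant}
  \tilde y_i(x)-\tilde y_l(x)<\tilde u_l-\tilde u_i\qquad\text{for all }l\ne i,
\end{equation}
and it does not change otherwise.

Map $x$ to the point $(2^j(\tilde y_i(x)-\tilde y_l(x)+2))_{l\ne i}$ of the grid
$\{0,\dots,2^{j+2}-1\}^{m-1}$. Condition~\eqref{eq:orthant} defines an orthant of
this grid, which is a disjoint union of at most $(j+3)^m$ dyadic boxes (products of
dyadic intervals). Each grid point lies in at most $(j+3)^m$ dyadic boxes. For
every step and every dyadic box, test the restriction of $\omega$ to the points of
$R'$ in the box, with threshold $\tau_j=(32m(j+3)^{m+2}b)^{1/2}$. The total price is
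at most
\[
  \sum_{j\ge1}2m\cdot\frac{16(j+3)^m|R|}{\tau_j^2}\le\frac{|R|}b ,
\]
and the tests give
$|F^j-F^{j-1}|\le2m\,2^{-j}(j+3)^m\tau_j\le K\sqrt b\,2^{-j/2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:minlinear}]
It is enough to achieve price $O(2^mN/b)$, since we can then multiply $b$ by
$O(2^m)$. Let $R_s=\{x:2^{s-2}<r(x)\le2^{s-1}\}$. At most $L$ of these sets are
nonempty. Apply Lemma~\ref{lem:round} to each $R_s$, with vectors $2^{-s}y(x)$ and
$\omega_x=2^{s-2}w(x)$, and call the resulting sum $F_s$. Put
$u^s_i=\min\{1,2^{-s}u_i\}$. As $u_1=0$, this truncation does not change the
minimum. So the sum to be bounded is $4\sum_sF_s(u^s)$.

\paragraph{The First Bound}
Let $I_s=\{i:u_i<2^s\}$ and $\eta_s=\max_{i\in I_s}2^{-s}u_i<1$. The vectors $u^s$
and $\lfloor u^s\rfloor\in\{0,1\}^m$ have the same rounding to multiples of $2^{-j}$
whenever $2^{-j}>\eta_s$. Hence
\[
  \sum_s|F_s(u^s)-F_s(\lfloor u^s\rfloor)|\le K\sqrt b\sum_s\sqrt{\eta_s}
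  \le K\sqrt b\sum_i\ \sum_{s:\,2^s>u_i}\sqrt{2^{-s}u_i}\le K\sqrt b .
\]
Next, $4F_s(\lfloor u^s\rfloor)=\sum_{x\in R_s}\chi_xw(x)\min_{i\in I_s}y_i(x)$. The
sets $I_s$ grow with $s$, so they take at most $m$ values, each on an interval of
indices $s$. Order $R$ by $r$, and apply Lemma~\ref{lem:prefix} to
$w\cdot\min_{i\in I}y_i$ for every nonempty $I\subseteq[m]$. This enforces
$|\sum_sF_s(\lfloor u^s\rfloor)|=O(m\sqrt b)$, and proves the bound $K\sqrt b$.

\paragraph{The Second Bound}
If $N<2^mLb$, it follows from the first. Otherwise let $J\ge0$ be the largest
integer with $L2^{(J+1)m}\le N/b$. Group the points of each $R_s$ by the rounding
of $2^{-s}y(x)$ to multiples of $2^{-J}$. There are at most $N/b$ groups in all.
Test the restriction of $w$ to each group with threshold $0$. Then $F_s^J\equiv0$
for all $s$, and so
\[
  \sum_s|F_s(u^s)|\le KL\sqrt b\,2^{-J/2}\le KL\sqrt b\,(Lb/N)^{1/(2m)}.\qedhere
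\]
\end{proof}

\section{Fast Coresets for Large Treewidth}\label{sec:fast}

We now prove Theorem~\ref{thm:fast} by importance sampling in the style
of~\cite{FL11}. The \emph{pseudo-dimension} of a class of functions is the largest
size of a set $H$, with thresholds $(\tau_x)_{x\in H}$, such that every subset of
$H$ equals $\{x\in H:f(x)\ge\tau_x\}$ for some $f$ in the class.

\begin{lemma}[Li, Long and Srinivasan~\cite{LLS01}]\label{lem:LLS}
Consider a class of $[-1,1]$-valued functions of pseudo-dimension at most $D\ge1$
on a finite probability space. With probability $1-\delta$, the averages over
$O((D+\log\frac1\delta)/\eps^2)$ independent samples are within $\eps$ of the means
for all functions in the class.
\end{lemma}

Let $A$ be the approximate solution. We may assume $A\subseteq X$, because moving
each center to the nearest data point of its cluster at most doubles the cost. Let
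$a(x)$ be the center of $A$ nearest to $x$, let $r(x)=d(x,a(x))$, and let $X_a$ be
the cluster of $a$. Put
\[
  \Gamma_a=\sum_{x\in X_a}w(x)r(x),\qquad
  \bar r_a=\frac{\Gamma_a}{w(X_a)},\qquad
  \sigma(x)=r(x)+\bar r_{a(x)},
\]
and $h_C(x)=d(x,C)-d(a(x),C)$. Then $|h_C|\le r\le\sigma$.

\begin{lemma}[Pseudo-Dimension]\label{lem:pdim}
On $\{x\in X:\sigma(x)>0\}$, the class of the functions $h_C/\sigma$ has
pseudo-dimension $O(kt)$.
\end{lemma}
\begin{proof}
Take a set $H$ of $n\ge2km$ points with thresholds. Split $\calT$ into at most $8n$
pieces by Lemma~\ref{lem:split}, with $U$ the homes of $H$. For a center set $C$,
let $Z$ be the set of portals of the pieces that contain a center. Then
$|Z|\le km$, and there are at most $\sum_{i\le k}\binom{8n}i\le(8en/(km))^{km}$
possible sets $Z$. By Fact~\ref{fact:cut}, every $x\in H$ has
$d(x,C)=\min_{z\in Z}(d(x,z)+o_z)$, where $o_z=d(z,C)$.

Fix $Z$, and let $\pi(x)$ be the minimizing $z$, with ties broken by a fixed order.
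The map $\pi$ is determined by the numbers $|\pi^{-1}(z)|$, a fact familiar from
transportation problems and tropical geometry~\cite{DS04}. Indeed, after a small
perturbation of $o$, each $\pi(x)$ is the unique minimizer. So among the maps with
these numbers, $\pi$ is the unique one that minimizes $\sum_xd(x,\pi(x))$. There are
therefore at most $\binom{n+km}{km}$ possible maps $\pi$.

Once $Z$ and $\pi$ are fixed, each $h_C(x)/\sigma(x)$ is an affine function of the at
most $2km$ numbers $d(z,C)$, $z\in Z\cup A$. By the bound on the number of cells in a
hyperplane arrangement, these functions cut out at most $O(n/(km))^{2km}$ subsets of
$H$. If all subsets occur, then $2^n\le O(n/(km))^{4km}$, and so $n=O(km)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Let $N\ge k$ be a large constant multiple of $(kt+\log\frac1\delta)/\eps^2$. If
$|X|\le N$, return $w$. Otherwise $\Gamma_0:=\cost(w,A)>0$. Draw $N$ independent
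samples, choosing $x$ with probability $w(x)\sigma(x)/(2\Gamma_0)$ and giving it
weight $2\Gamma_0/(N\sigma(x))$. Call the resulting weights $\hat w$, and let
$\hat\Gamma_a=\sum_{x\in X_a}\hat w(x)r(x)$. Then restore the weight of each cluster.
If $\hat w(X_a)>w(X_a)$, scale its weights down, and otherwise add the missing weight
at $a$. The result $w'$ has size at most $N+k$. The running time is dominated by
$O(1)$ runs of Dijkstra's algorithm and the sampling.

Apply Lemma~\ref{lem:LLS} to the class in Lemma~\ref{lem:pdim}. Apply it also to the
functions $s_{a(x)}r(x)/\sigma(x)$ and $s_{a(x)}\bar r_{a(x)}/\sigma(x)$ for
$s\in\{\pm1\}^A$, which form a class of size at most $2^{k+1}$. With probability
$1-\delta$, each of
\[
  \max_C\Big|\sum_x(\hat w(x)-w(x))h_C(x)\Big|,\qquad
  \sum_a|\hat\Gamma_a-\Gamma_a|,\qquad
  \sum_a|\hat w(X_a)-w(X_a)|\,\bar r_a
\]
is at most $\eps\Gamma_0$. Since the cluster weights agree,
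$\cost(w',C)-\cost(w,C)=\sum_x(w'(x)-w(x))h_C(x)$. Weight added at $a$ does not affect
this sum, as $h_C(a)=0$. Scaling down $X_a$ changes it by at most
\[
  \Big(1-\frac{w(X_a)}{\hat w(X_a)}\Big)\hat\Gamma_a
  \le|\hat\Gamma_a-\Gamma_a|+(\hat w(X_a)-w(X_a))\,\bar r_a .
\]
The error is thus at most $3\eps\Gamma_0=O(\eps)\cost(w,C)$, and rescaling $\eps$
completes the proof.
\end{proof}

\appendix

\section{Size Lower Bounds}

Both constructions attach many copies of a gadget to hub vertices. A gadget
contains \emph{candidates}, which are the vertices where we place centers. Each
candidate has more identical copies than the size of the coreset under discussion,
so we can always pick a copy outside the coreset. The \emph{error of a gadget} is
$\sum_v(w'(v)-w(v))\,d(v,C)$, summed over its vertices, which do not include the
hub. We write $\osc(e)=\max e-\min e$.

\subsection{Lower Bound for Treewidth Two}\label{sec:lb2}

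The next lemma is proved in Section~\ref{sec:rect}. For $z\in\{\pm1\}^Q$, it is the
bound of Wei~\cite{Wei26}.

\begin{lemma}[Weighted Discrepancy of Quadrants]\label{lem:rect}
For every sufficiently large integer $s$ there are $1\le N\le s2^s$ and a set
$Q\subseteq[N]^2$ of $N$ points such that every $z\in\R^Q$ satisfies
\[
  \max_{I,J\in[N]}\Big|\sum_{(i,j)\in Q:\ i\ge I,\ j\ge J}z_{ij}\Big|
  =\Omega\big(s^{3/2}\|z\|_1/N\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Stars need coresets of size $\Omega(k/\eps)$ for all $k\ge1$ and
$\eps<1/3$~\cite{BBH20}. So we may assume that $\kappa=\min\{k,1/\eps\}$ exceeds a
large constant. Let $s$ be the largest integer with $s2^s\le\frac12\log\kappa$, so
that $s=\Theta(\log\log\kappa)$. Take $N$ and $Q$ from Lemma~\ref{lem:rect}. For a
small constant $c_1>0$, put
\[
  H=2^N,\qquad Y=(2N+4)H,\qquad k'=\lfloor k/2\rfloor,\qquad
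  g=\lfloor c_1s^{3/2}/(\eps N)\rfloor .
\]
Since $H\le\sqrt\kappa$, we have $Y\le k'$ and $2Y\le g$.

\paragraph{The Graph}
There are $k'$ hubs, joined in a path by edges of length $Y$. Every vertex has a
height, and every other edge has length equal to the difference between the heights
of its ends. A hub $a$ has height $0$. It has a pendant vertex $c_a$ of height $Y$,
and $g$ gadgets. A gadget consists of:
\begin{itemize}
\item a path $p_1,\dots,p_{N+1}$, where $p_i$ has height $Y-iH$ and is adjacent to $a$;
\item for each $(i,j)\in Q$, a group of $2^{N-j}$ data points of height $2^j$, each
adjacent to $a$ and to $p_i$;
\item for $1\le I\le N+1$ and $0\le J\le N$, a candidate $c_{IJ}$ of height
$Y+2^{J+1}$, adjacent only to $p_I$.
\end{itemize}
Each gadget is a tree, and the hubs are joined by bridges. So the treewidth is at
most $2$.

\paragraph{Error of One Gadget}
Suppose that $C$ contains $c_a$, that $d(a,C)=Y$, and that $c_{IJ}$ is the only center
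in the gadget. Let $x$ be a data point of the group $(i,j)$. It is at distance
$Y+2^j$ from $c_a$. If $i\ge I$, a descending path gives
$d(c_{IJ},x)=Y+2^{J+1}-2^j$. If $i<I$, every path from $c_{IJ}$ to $x$ passes through
$a$ or climbs an edge of length $H\ge2^j$, so it is longer than $Y+2^j$. Hence
\[
  d(x,C)=Y+2^j-2^{j+1}\,\one[i\ge I]\,\phi_J(j),
  \qquad\text{where }\phi_J(j):=\max\{0,1-2^{J-j}\}.
\]
Every $p_i$ is within $(2N+3)H<Y$ of $c_{IJ}$. So every vertex $v\ne c_{IJ}$ of the
gadget that is not a data point has $d(v,C)=d(v,p_I)+IH+2^{J+1}$.

Let the coreset give total weight $2^{N-j}(1+z_{ij})$ to the group $(i,j)$. Then the
error of the gadget has the form
\[
  e(I,J)=e_1(I)+e_2(J)-2H\sum_{(i,j)\in Q}z_{ij}\,\one[i\ge I]\,\phi_J(j).
\]
The last term vanishes if $I=N+1$ or $J=N$. It therefore equals
$e(I,J)-e(N+1,J)-e(I,N)+e(N+1,N)$, which is at most $2\osc(e)$ in absolute value.
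Since $2\phi_{J-1}(j)-\phi_J(j)=\one[j\ge J]$, every sum in Lemma~\ref{lem:rect} is at
most $3\osc(e)/H$ in absolute value. Call the gadget \emph{sparse} if it contains at
most $N/2$ coreset vertices. In that case $\|z\|_1\ge N/2$, and so
$\osc(e)=\Omega(s^{3/2}H)$.

\paragraph{Adding Up the Errors}
Suppose that an $\eps$-coreset has size at most $k'gN/4$. Then at least half of the
gadgets are sparse. Select the $\lceil k'/Y\rceil$ hubs with the most sparse gadgets.
Together they have at least $(k'/Y)(g/2)\ge k'$ of them. Place a center at $c_a$ for
each selected hub $a$, at each other hub, and at one candidate in each of $k'$ of
these sparse gadgets. This uses at most $k$ centers, and the cost is at most
\[
  k'gNH+\lceil k'/Y\rceil\,gNHY\le3k'gNH .
\]
The choice of candidate in a gadget does not affect $d(v,C)$ outside that gadget. So we
can maximize all $k'$ errors at once, or minimize them all. Comparing these two center
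sets gives
\[
  k'\cdot\Omega(s^{3/2}H)\le6\eps k'gNH\le6c_1k's^{3/2}H,
\]
which is false for small $c_1$. Thus the size exceeds $k'gN/4=\Omega(ks^{3/2}/\eps)$.
\end{proof}

\subsection{Weighted Discrepancy of Quadrants}\label{sec:rect}

We build many well-separated distribution functions and extract a set that they
shatter. The order of the entropy of bivariate distribution functions is
known~\cite{BGL07}, but we also need our functions to be close to one another. We get
this from Temlyakov's Riesz products, as studied in~\cite{BF15}. We use the theorem of
Mendelson and Vershynin in the following form.

\begin{lemma}[{\cite[Theorem~1]{MV03}}]\label{lem:MV}
For every $0<\tau<1$ there is $c_\tau>0$ with the following property. Let $\mathcal F$
be a finite family of $[-1,1]$-valued functions on a probability space, with pairwise
$L_2$-distances at least $\tau$. Then there is a set $Q$ of at least
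$c_\tau\log|\mathcal F|$ points such that, for every $\varsigma\in\{\pm1\}^Q$, some
$f,f'\in\mathcal F$ satisfy $\varsigma_x(f(x)-f'(x))\ge c_\tau$ for all $x\in Q$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:rect}]
Let $M=2^s$. For $1\le j\le s$, let $\calR_j$ be the partition of $[0,1)^2$ into $M$
dyadic rectangles of width $2^{-j}$ and height $2^{j-s}$. The Haar function $h_R$ of a
rectangle $R$ is $1$ on its lower left and upper right quarters, $-1$ on the other two,
and $0$ outside $R$. For a vector $\alpha$ of signs indexed by all $sM$ rectangles, put
\[
  \Psi_j=\prod_{i\le j}\Big(1+\sum_{R\in\calR_i}\alpha_Rh_R\Big),
\]
and let $\mu_\alpha$ be the measure with density $\Psi_s\ge0$.

Let $\xi_1,\xi_2,\dots$ and $\zeta_1,\zeta_2,\dots$ be the binary digits of the two
coordinates. The $i$-th factor is $1\pm(-1)^{\xi_{i+1}+\zeta_{s-i+1}}$, where the sign
depends only on $\xi_1,\dots,\xi_i$ and $\zeta_1,\dots,\zeta_{s-i}$. This gives three
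facts.
\begin{enumerate}
\item[(1)] $\Psi_{j-1}$ depends on the first coordinate only through $\xi_1,\dots,\xi_j$.
\item[(2)] Averaging $\Psi_{j-1}$ over $\zeta_s,\zeta_{s-1},\dots,\zeta_{s-j+2}$ in turn gives $1$.
\item[(3)] Averaging $\Psi_s$ over $\xi_{s+1},\xi_s,\dots,\xi_{j+1}$ in turn gives $\Psi_{j-1}$.
\end{enumerate}
So $\mu_\alpha(R)=\int_R\Psi_{j-1}=1/M$ for $R\in\calR_j$, and $\mu_\alpha$ is a
probability measure. For $B_x=[0,x_1]\times[0,x_2]$, define
\[
  F_\alpha(x)=M\big(\mu_\alpha(B_x)-x_1x_2\big)
  =\sum_{j=1}^s\sum_{R\in\calR_j}\alpha_R\,M\int_{B_x}h_R\Psi_{j-1}.
\]

\paragraph{The Functions Are Small}
The last integral vanishes by (1) if $B_x\cap R$ has the full width of $R$, and by (2)
if it has the full height. So for each $j$ only the rectangle containing $x$
contributes, and it contributes at most $1$ in absolute value. For uniformly random
$\alpha$, the value $F_\alpha(x)$ is thus a sum of $s$ martingale differences bounded by
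$1$. Azuma's inequality gives $\E\|F_\alpha\|_4^4=O(s^2)$.

\paragraph{The Functions Are Far Apart}
Let $\psi$ be piecewise linear with values $0,1,0,-1,0$ at
$0,\frac14,\frac12,\frac34,1$. Let $\psi_R$ be $\psi(x_1)\psi(x_2)$ rescaled to $R$, and
zero outside $R$. Its mixed derivative $\varphi_R=\partial_1\partial_2\psi_R$ is $16M$
times a signed sum of the Haar functions of the four quarters of $R$. So the $\varphi_R$
are orthogonal, with $\|\varphi_R\|_2^2=256M$. The function $\psi_R$ has the sign of
$h_R$, and $\Psi_s$ vanishes where $h_R=-\alpha_R$. Integration by parts gives
\[
  \langle F_\alpha,\varphi_R\rangle=M\int\psi_R\,d\mu_\alpha=\alpha_Rb_R(\alpha),
  \qquad\text{where }b_R(\alpha):=M\int|\psi_R|\,d\mu_\alpha\ge0 .
\]
Choose a constant $c_0>0$ such that $|\psi_R|<2c_0$ on at most a $1/100$ fraction of
$R$. If $b_R(\alpha)<c_0$, this set carries more than half of $\mu_\alpha(R)$. Since
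$\E\Psi_s\equiv1$, this has probability at most $1/50$.

By Markov's inequality, at least half of all $\alpha$ have
$\|F_\alpha\|_4=O(\sqrt s)$ and have $b_R(\alpha)\ge c_0$ for at least $9/10$ of the
rectangles. Among these, greedily choose $2^{\Omega(sM)}$ vectors with pairwise Hamming
distances at least $sM/4$. Any two of them have
$|\langle F_\alpha-F_{\alpha'},\varphi_R\rangle|\ge c_0$ for at least $sM/7$ rectangles.
Bessel's inequality then gives $\|F_\alpha-F_{\alpha'}\|_2=\Omega(\sqrt s)$.

\paragraph{Shattering}
Truncating a chosen $F_\alpha$ at $\pm T\sqrt s$ moves it by at most
$\|F_\alpha\|_4^2/(T\sqrt s)=O(\sqrt s/T)$ in $L_2$. For a large constant $T$, the
truncated functions remain $\Omega(\sqrt s)$ apart. Divide them by $T\sqrt s$ and apply
Lemma~\ref{lem:MV}. We get a set $Q$ of $N=\Omega(sM)$ points, and by passing to a subset
we may assume $N\le sM$. Truncation is monotone and $1$-Lipschitz. So for every
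$z\in\R^Q$ there are $\alpha,\alpha'$ with
\begin{align*}
  \Omega(\sqrt s)\,\|z\|_1\le\sum_{x\in Q}z_x(F_\alpha(x)-F_{\alpha'}(x))
  &=M\int\Big(\sum_{x\ge p}z_x\Big)\,d(\mu_\alpha-\mu_{\alpha'})(p)\\
  &\le2M\max_p\Big|\sum_{x\ge p}z_x\Big| ,
\end{align*}
where $x\ge p$ is meant coordinatewise. Finally, use $M=O(N/s)$ and replace the
coordinates by their ranks.
\end{proof}

\subsection{Dependence on the Treewidth}\label{sec:lbt}

Both parts of Theorem~\ref{thm:lbt} use one reduction. We write $x>c$ if $x_i>c_i$ for
all $i$.

\begin{lemma}[From Orthants to Coresets]\label{lem:orthant}
Let $Q\subseteq[q]^p$ and $n_0,\Delta>0$. Suppose that for every $z\in\R^Q$ that equals
$-1$ on all but at most $n_0$ points, there is $c\in\{0,\dots,q\}^p$ with
$|\sum_{x>c}z_x|\ge\Delta$. Put $\eps_0=\Delta/(100q|Q|)$. Then
$S(k,p+1,\eps)\ge n_0\eps_0\,k/\eps$ for all $k\ge1$ and $\eps\le\eps_0$.
\end{lemma}
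\begin{proof}
Let $q'=q+1$. Take one hub and $g=\lceil2k\eps_0/\eps\rceil$ gadgets. A gadget has vertices
$v_1,\dots,v_p$, a data point for each $x\in Q$, and a candidate for each
$c\in\{0,\dots,q'\}^p$. Join $x$ to the hub with length $2q'$ and to $v_i$ with length
$q'+x_i$. Join $c$ to the hub with length $q'$ and to $v_i$ with length $2q'-c_i$. A gadget
without $v_1,\dots,v_p$ has no edges, so the treewidth is at most $p+1$.

Suppose that an $\eps$-coreset has size at most $gn_0/2$. Then at least $g/2\ge k$ gadgets
contain at most $n_0$ coreset vertices each. Place one center at a candidate in each of $k$
such gadgets. The cost is at most $3q'|Q|g$, and the choice of candidate does not affect
$d(v,C)$ outside its gadget.

All edge lengths lie in $[q',2q']$. So in a gadget with center $c$, the other candidates are
at distance $2q'$ from $C$, the vertex $v_i$ is at distance $2q'-c_i$, and
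\[
  d(x,C)=3q'+\min\{0,\ \min_i(x_i-c_i)\}.
\]
Let $e(c)$ be the error of the gadget and put $z_x=w'(x)-1$. For $c\in\{0,\dots,q\}^p$, the
difference $e(c+\one)-e(c)$ equals $\sum_{x>c}z_x$ plus a term that does not depend on $c$.
The sum is empty for $c=q\one$, so $\osc(e)\ge\Delta/2$. Maximizing and minimizing all $k$
errors gives $k\Delta/2\le6\eps q'|Q|g\le36k\eps_0q|Q|=0.36\,k\Delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbt}(a)]
We use Roth's method~\cite{Rot54}. Let $p=t-1$, $q=2^p$ and $Q=[q]^p$. There are $p^p$ shapes
of dyadic boxes with side lengths in $\{2,4,\dots,2^p\}$, and at least $p^{p-2}$ of these
shapes have a common volume $v$. Put $n_0=|Q|/(2v)$, and let $z$ be as in
Lemma~\ref{lem:orthant}. Each of these shapes has at least $n_0$ boxes on which $z\equiv-1$.

Let $f(c)=\sum_{x>c-\one}z_x$ for $c\in Q$. For a box $R=\prod_iR_i$, let $h_R$ be the product
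of the functions that equal $1$ on the first half of $R_i$, $-1$ on the second half, and $0$
elsewhere. The prefix sums of the $i$-th of these functions vanish outside $R_i$ and add up to
$|R_i|^2/4$. So $|\langle f,h_R\rangle|=v^24^{-p}$ if $z\equiv-1$ on $R$. The $h_R$ are
orthogonal with $\|h_R\|_2^2=v$, and Bessel's inequality gives
\[
  |Q|\max_cf(c)^2\ge p^{p-2}\,n_0\,v^3\,16^{-p}.
\]
We may therefore take $\Delta=\frac12v\,p^{p/2-1}4^{-p}$. Then $\eps_0\ge2^{-O(p^2)}$ and
$n_0\eps_0=p^{p/2-1}8^{-p}/400$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lbt}(b)]
Let $n_1=\lfloor t/2\rfloor$, $n_2=\lfloor(800\eps)^{-2/D}/8\rfloor$ and $p=n_1+Dn_2$. The
hypotheses give $n_2\ge1$ and $p+1\le t$. Identify $Q=[n_1]\times[n_2]^D$ with a subset of
$[2]^p$ as follows. There is one coordinate for each position and value. It equals $1$ if the
tuple has that value in that position, and $2$ otherwise. Every product subset of $Q$ then has
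the form $\{x:x>c\}$.

Take $n_0=|Q|/2$, so that $\|z\|_1\ge|Q|/2$. For $a\in\R^{n_2}$ and random signs $\varsigma_j$,
Khintchine's inequality gives $\E|\sum_ja_j\varsigma_j|\ge\|a\|_1/\sqrt{2n_2}$. Applying it $D$
times, as in the proof of Littlewood's mixed-norm inequality, we get
\[
  \E\sum_{i\in[n_1]}\Big|\sum_{j_1,\dots,j_D}z_{i,j_1,\dots,j_D}\,
  \varsigma^1_{j_1}\cdots\varsigma^D_{j_D}\Big|\ge(2n_2)^{-D/2}\,|Q|/2 .
\]
For fixed signs, the sum over $i$ is a signed sum of the totals of $z$ over $2^{D+1}$ product
sets. So we may take $\Delta=(8n_2)^{-D/2}|Q|/4$. Then $\eps_0=(8n_2)^{-D/2}/800\ge\eps$, and
Lemma~\ref{lem:orthant} gives
\[
  S(k,t,\eps)\ge kn_0=kn_1n_2^D/2\ge2^{-O(D)}\,kt/\eps^2 .\qedhere
\]
\end{proof}

\end{document}
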